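\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Learning and the Risk/Reward Tradeoff in Bandit Problems:
The Exact Long-Horizon Frontier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper solves, for long horizons, bandit problems in which payoff
distributions must be learned and the decision-maker is averse to risk in her
total payoff. A family of single-period inequalities describes exactly which
certainty equivalents can be secured simultaneously across states and degrees
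of risk aversion. Explicit strategies that do not use the horizon attain this
frontier. In finite problems they lose only $O(\log n)$ over $n$ periods, an
order that cannot be improved. Consequences include the value of the Bayesian
problem, a necessary and sufficient condition for specialization, and the set
of all achievable ruin exponents. A decision-estimation coefficient is shown to
equal the minimax risk-adjusted regret per period, and the sharp constant is
found for high-probability regret in multi-armed and linear Gaussian bandits.
\end{abstract}

\section{Introduction}

A decision-maker (DM) pulls one of several arms in each of $n$ periods. Outcome
distributions depend on a state that she does not know, and she cares about the
riskiness of her total payoff as well as its mean. She therefore faces two
tradeoffs at once: exploration against exploitation, and risk against reward.

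Chen, Epstein and Zhang (2022), henceforth CEZ, analyze the second tradeoff for
long horizons when distributions are known. They obtain the limiting value from
a nonlinear central limit theorem, and give conditions under which DM should
specialize in one arm or diversify over time. They note two limitations: the
interaction with learning is left aside, and their criterion is not the usual
expected utility of wealth. The two are related. Their criterion depends on two
normalized sums, to which $o(n)$ exploratory pulls contribute nothing in the
limit. An expected utility maximizer whose risk aversion is bounded away from
zero, in contrast, gives weight to histories of exponentially small
probability, including those on which the evidence never becomes decisive. For
her, ignorance can have a cost proportional to the horizon.

We compute that cost exactly. Suppose that arm $k$ pays $x$ with density
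$p_k(x|\omega)$ in state $\omega$. For a coefficient of absolute risk aversion
$\gamma$ and probability weights $\beta$ on the states, define the \emph{index}
\[
I_k(\gamma,\beta)=-\log\int e^{-\gamma x}\prod_\omega p_k(x|\omega)^{\beta(\omega)}\,dx .
\]
In the simplest case of our results, a Bayesian with constant risk aversion
$\gamma$ has an optimal certainty equivalent per period that converges to
\[
\frac1\gamma\,\min_\beta\max_k I_k(\gamma,\beta).
\]
Thus the dynamic problem reduces to a static one. The arms need not be
independent under the prior.

The main result (Theorem \ref{frontier}) says more. Assign a target certainty
equivalent to each state and each degree of risk aversion. One strategy can
meet all the targets in the long run if and only if, under every weighting,
some arm has an index at least as large as the weighted target. The strategies
that do so are explicit and do not depend on the horizon.

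We draw three kinds of conclusions. The first concerns Bayesians whose absolute
risk aversion decreases to a positive limit. We find their values and
asymptotically optimal strategies, and determine when they should specialize
(Theorems \ref{bayes} and \ref{special}). The link found by CEZ between constant
risk attitude and specialization survives with known distributions and can fail
with learning. The second concerns a gambler with finite capital: we find all
the rates, state by state, at which her probability of ruin can be made to
decay (Theorem \ref{ruin}). The third concerns regret. The decision-estimation
coefficient was introduced to bound regret in general interactive problems, and
we show that a version of it is the exact answer once regret is adjusted for
risk (Theorem \ref{regret}). For $K$ standard Gaussian arms and small $\delta$,
the least regret that can be guaranteed with probability $1-\delta$ is
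asymptotically $\sqrt{2(K-1)n\log(1/\delta)}$ (Theorem \ref{linear}).

After a review of the literature, Section \ref{model} presents the model and
the results, and Section \ref{conclude} notes what remains open. The Appendix
contains all proofs.

\subsection{Related literature}

Chen, Epstein and Zhang (2023) allow learning in a model close to that of CEZ,
but their arms share a common mean. Most other work on risk-averse bandits
applies a risk measure to the distribution of a single payoff, or to the
empirical distribution of payoffs; see Sani, Lazaric and Munos (2012), Cassel,
Mannor and Zeevi (2018) and, for recent instance-optimal results, Chang (2026).
Under such criteria the cost of learning per period vanishes. Denardo, Park and
Rothblum (2007) treat exponential utility of total reward by an index method
that requires independently evolving arms. For general partially observed
problems, exponential utility leads to a dynamic program on an information
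state, and in the large deviations limit to a dynamic game (Whittle 1990; James,
Baras and Elliott 1994). We solve the corresponding problem for bandits.

Foster, Kakade, Qian and Rakhlin (2021) introduced the decision-estimation
coefficient, and Foster, Golowich and Han (2023) refined it. Their upper and
lower bounds on regret differ by constants and by a factor that measures the
size of the model class. Tails of regret are studied by Lattimore and
Szepesv\'ari (2020, Ch.~17), Fan and Glynn (2021), Simchi-Levi, Zheng and Zhu
(2023) and Panda and Agrawal (2026). These works find optimal orders, or the
tails of algorithms designed for expected regret. Ruin in bandit problems was
posed as an open problem by Perotto et al.\ (2019). For unrelated arms, Riou,
Honda and Sugiyama (2022) give a lower bound of Pareto type and policies that
match it. We know of no earlier description of the whole frontier, for
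certainty equivalents or for ruin exponents.

Several ingredients of our proofs are borrowed. At $\gamma=0$ the index is
minus the logarithm of the Hellinger transform, which governs the comparison of
repeated experiments (Mu et al.\ 2021; Farooq et al.\ 2023). The idea that a
convex target can be reached if each supporting half-space can is Blackwell's
(1956), and the resulting expression is an analogue of Hopf's formula (Bardi and
Evans 1984). Our first strategy uses exponential weights (Cesa-Bianchi and
Lugosi 2006). It is related to Feel-Good Thompson sampling (Zhang 2022) and to
the algorithms of Lattimore and Gy\"orgy (2021) and Xu and Zeevi (2023). Our
second strategy builds on a covering theorem of Hoffman (1969). Theorem
\ref{linear} uses the information ratio argument of Russo and Van Roy (2016).

\section{The Model\label{model}}

\subsection{Preliminaries}

There are finitely or countably many arms $k$. The state $\omega$ lies in a
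compact metric space $\Omega$. Arm $k$ produces an outcome $z$ with density
$p_k(z|\omega)>0$ relative to a probability measure $\nu_k$; denote this law by
$P_{k,\omega}$. Given the state, distinct pulls are independent. The payoff is
$x_k(z,\omega)$, and we say that \emph{payoffs are observed} if it does not
depend on $\omega$. A \emph{strategy} $\theta=(\theta_1,\theta_2,\dots)$ selects
arm $\theta_n$ as a measurable function of the earlier outcomes
$Z_1,\dots,Z_{n-1}$ and of an independent randomizing device. The total payoff
is $W_n=\sum_{i\le n}x_{\theta_i}(Z_i,\omega)$.

Fix $\bar\gamma>0$. We assume throughout that there are a constant $B$ and
measurable functions $b_k\ge0$ such that, for all $k,z,\omega,\omega'$ and
$\gamma\in[0,\bar\gamma]$,
\begin{equation}\label{R}
\begin{gathered}
|x_k(z,\omega)|\le b_k(z),\qquad
\int e^{b_k(z)/B-\gamma x_k(z,\omega)}\,P_{k,\omega}(dz)\le B,\\
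|x_k(z,\omega)-x_k(z,\omega')|+\Big|\log\frac{p_k(z|\omega)}{p_k(z|\omega')}\Big|
\le b_k(z)\,\dist(\omega,\omega').
\end{gathered}
\end{equation}
This covers bounded payoffs with finitely many outcomes whose probabilities are
bounded away from zero. It also covers normal payoffs whose means and log
variances, as functions of the arm, range over a compact set in the supremum
norm. Linear and Lipschitz bandits are examples. Call $\Omega$
\emph{finite-dimensional} if, for some $d$, it is covered by
$O(\epsilon^{-d})$ balls of radius $\epsilon$.

\subsection{Utility}

A \emph{scenario} is a pair $s=(\omega,\gamma)$ in
$S=\Omega\times[0,\bar\gamma]$. The performance of $\theta$ in scenario $s$ is
\begin{equation}\label{F}
F_n(\theta,s)=-\frac1n\log E^\theta_\omega\big[e^{-\gamma W_n}\big].
\end{equation}
This is $\gamma$ times the certainty equivalent per period in state $\omega$
under constant absolute risk aversion $\gamma$. As $\gamma$ varies, it also
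controls the lower tail of $W_n$.

A \emph{Bayesian} has a prior $\pi$ with support $\Omega$ and a utility index
$u\in C^2(\mathbb R)$ with $u'>0$. We suppose that $-u''(w)/u'(w)$ tends to
$\gamma_0$ as $w\to+\infty$ and to $\gamma_1$ as $w\to-\infty$, where
\begin{equation}\label{dara}
0<\gamma_0\le\gamma_1\le\bar\gamma .
\end{equation}
Every utility whose absolute risk aversion is nonincreasing, at most
$\bar\gamma$ and bounded away from zero qualifies. She ranks strategies by the
certainty equivalent per period,
\[
U_n(\theta)=\frac1n\,u^{-1}\Big(\int E^\theta_\omega[u(W_n)]\,\pi(d\omega)\Big),
\qquad V_n=\sup_\theta U_n(\theta).
\]
As in CEZ, a single strategy $\theta$ is \emph{asymptotically optimal} if
$\lim U_n(\theta)=\lim V_n$.

\subsection{The frontier and the value of a set of arms}

Write $\cP(\cdot)$ for the set of probability measures on a space. For
$\alpha\in\cP(S)$, the \emph{index} of arm $k$ is
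\begin{equation}\label{index}
I_k(\alpha)=-\log\int\exp\Big\{\int\big[\log p_k(z|\omega)-\gamma x_k(z,\omega)\big]
\,\alpha(d\omega,d\gamma)\Big\}\,\nu_k(dz).
\end{equation}
It is concave in $\alpha$ by H\"older's inequality. Let
$H(\alpha)=\sup_kI_k(\alpha)$.

When payoffs are observed, the index depends only on the mean risk aversion
$\gamma$ under $\alpha$ and on the marginal $\beta\in\cP(\Omega)$, and we write
$I_k(\gamma,\beta)$. For example, if the payoff is normal with mean
$\mu_k(\omega)$ and known variance $\sigma_k^2$, then completing the square gives
\begin{equation}\label{gauss}
I_k(\gamma,\beta)=\gamma E_\beta[\mu_k]-\frac{\gamma^2\sigma_k^2}{2}
+\frac{\Var_\beta[\mu_k]}{2\sigma_k^2}.
\end{equation}
The three terms measure reward, risk and information.

A \emph{target} is a bounded function $a$ on a nonempty set $D\subset S$. It is
\emph{attainable} if some strategy satisfies $\liminf_nF_n(\theta,s)\ge a(s)$
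for all $s\in D$. Define its \emph{margin} by
\begin{equation}\label{v}
v(a)=\inf\Big\{H(\alpha)-\int a\,d\alpha:\ \alpha\text{ finitely supported in }D\Big\}.
\end{equation}

The \emph{index strategy} for $a$ is as follows. For each $j\ge1$, partition $D$
into as few sets of diameter at most $2^{-j}$ as possible. From each set pick a
point where $a$ is within $2^{-j}$ of its supremum on that set, and let $D_j$
be the set of these points. Let $\rho$ be the mixture that gives weight
$2^{-j}$ to the uniform distribution on $D_j$, and put
$\eta_n=\sqrt{\log(n+2)/(n+2)}$. At stage $n$, form the probability weights
\begin{equation}\label{weights}
\alpha_n(s)\ \propto\ \rho(s)\Big[\,e^{(n-1)a(s)-\gamma W_{n-1}}
\prod_{i<n}p_{\theta_i}(Z_i|\omega)\Big]^{\eta_n},
\end{equation}
and pull the first arm with $I_k(\alpha_n)\ge H(\alpha_n)-\eta_n$. A scenario
receives weight when it fits the data and when DM has fallen behind its target.

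\begin{theorem}\label{frontier}
A target $a$ is attainable if and only if $v(a)\ge0$. More precisely:
\end{theorem}
\begin{description}
\item[(i) The frontier binds at every horizon:] For every strategy $\theta$,
every $n$ and every finitely supported $\alpha$,
$\int F_n(\theta,s)\,\alpha(ds)\le H(\alpha)$. Hence
\[
\inf_{s\in D}\,[F_n(\theta,s)-a(s)]\le v(a).
\]
\item[(ii) The frontier is reached:] The index strategy $\theta^*$ satisfies
\begin{equation}\label{reach}
\inf_{s\in D}\,[F_n(\theta^*,s)-a(s)]\ge v(a)-\epsilon_n\quad\text{for all }n,
\end{equation}
where $\epsilon_n\to0$. If $\Omega$ is finite-dimensional, then
$\epsilon_n=O(\sqrt{(\log n)/n})$.
\item[(iii) Finite problems:] If $D$ and the set of arms are finite, then some
strategy satisfies (\ref{reach}) with $\epsilon_n=O((\log n)/n)$. There is a
problem with two states and two arms in which, at horizon $n$, every strategy
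falls short of $v(a)$ by at least $(\frac12\log n-O(1))/n$.
\end{description}

With finitely many arms, the theorem says that $a$ is attainable exactly when
the convex sets $\{\alpha:I_k(\alpha)\ge\int a\,d\alpha\}$ cover the set of
weightings. No single arm, and no fixed mixture of arms, need be adequate for
all weightings; feedback lets DM use each arm where it is adequate. The
strategy in (iii), given in the Appendix, is built from this covering. Because
(i) applies also to strategies designed for a particular $n$, knowing the
horizon is worth nothing to first order.

Turn to the Bayesian problem.

\begin{theorem}\label{bayes}
Let payoffs be observed, assume (\ref{dara}), and put
\[
v=\min_{\gamma_0\le\gamma\le\gamma_1}\ \min_{\beta\in\cP(\Omega)}\ \sup_k\,I_k(\gamma,\beta).
\]
\end{theorem}
\begin{description}
\item[(i)] $V_n$ converges to $V=\max\{v/\gamma_0,\,v/\gamma_1\}$.
\item[(ii)] The index strategy for the target $a=0$ on
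$D=\Omega\times\{\gamma_0,\gamma_1\}$ is asymptotically optimal.
\item[(iii)] Let there be finitely many states and arms, and let
$u(w)=-c_0e^{-\gamma_0w}-c_1e^{-\gamma_1w}$ with $c_0,c_1>0$. Then
$nV_n=nV+O(\log n)$, and one strategy has a total certainty equivalent within
$O(\log n)$ of $nV_n$ at all horizons.
\end{description}

The prior matters only through its support. With finitely many states, a DM who
was told the state at the outset would have the same formula with $\beta$
restricted to point masses. The remaining weightings represent histories on
which the evidence stays divided, and they account for the whole first-order
cost of ignorance.

\subsection{Strategies and the two tradeoffs}

DM \emph{specializes} if she always pulls the same arm. She follows a
\emph{schedule} if she uses a deterministic sequence of arms.

\begin{theorem}\label{special}
Under the assumptions of Theorem \ref{bayes}, with $K$ arms:
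\end{theorem}
\begin{description}
\item[(i)] Specializing in arm $k$ is asymptotically optimal if and only if
$I_k(\gamma_j,\delta_\omega)\ge v$ for all $\omega$ and $j=0,1$.

\item[(ii)] Let there be two normal arms with known parameters $\mu_1>\mu_2$ and
$\sigma_1>\sigma_2>0$. If
\begin{equation}\label{div}
\gamma_0<\frac{2(\mu_1-\mu_2)}{\sigma_1^2-\sigma_2^2}<\gamma_1
\quad\text{and}\quad
\frac{\mu_1}{\sigma_1^2}<\frac{\gamma_0+\gamma_1}{2}<\frac{\mu_2}{\sigma_2^2},
\end{equation}
then no schedule is asymptotically optimal. Otherwise, specializing in one of
the arms is.

\item[(iii)] Let $\gamma_0=\gamma_1=\gamma$. Let the arms be normal with
variance $\sigma^2$. One unknown arm has mean $\mu$ and the other $K-1\ge1$ have
mean $\mu-\Delta$, where $\Delta>0$. Then
\[
V=\mu-\frac{\gamma\sigma^2}{2}
-\Big(1-\frac1K\Big)\Big(\Delta-\frac{\Delta^2}{2K\gamma\sigma^2}\Big)^{+},
\]
and no schedule is asymptotically optimal.

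\item[(iv)] Let $\gamma_0=\gamma_1$ and $\Omega=\prod_k\Omega_k$, with the law
of arm $k$ depending only on $\omega_k$. Then it is asymptotically optimal to
specialize in an arm whose worst-case certainty equivalent is largest.
\end{description}

Part (ii) is the counterpart of the CEZ result for expected utility of wealth.
The same ratio of mean difference to variance difference appears, and
diversification requires that risk aversion vary across it. Here the region of
diversification is determined completely.

Part (iii) is a version of Feldman's (1962) problem, and it shows how the
tradeoffs interact. Learning is asymptotically free if and only if
$\gamma\le\Delta/(2K\sigma^2)$. Above this threshold DM pays a premium in every
period. As $\gamma$ grows, the premium approaches the loss $(1-1/K)\Delta$ from
rotating blindly among the arms.

In (iv), learning has no first-order value to a Bayesian because her welfare is
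governed by the state in which every arm is at its worst. Learning matters again
for such arms when the targets vary with the state, as in the next subsection.

\subsection{Ruin and regret}

Suppose that DM starts with capital $c$, and let
$\psi_\omega(\theta,c)=P^\theta_\omega(W_n\le-c\text{ for some }n)$. Call
$\kappa:\Omega\to[0,\bar\gamma]$ an \emph{achievable ruin exponent} if there are
strategies $\theta^c$ with
$\liminf_{c\to\infty}-c^{-1}\log\psi_\omega(\theta^c,c)\ge\kappa(\omega)$ for
every $\omega$.

\begin{theorem}\label{ruin}
Let there be finitely many arms, each with an observed, bounded and
nondegenerate payoff. Then $\kappa$ is achievable if and only if
\begin{equation}\label{lund}
\max_k I_k\Big(\int\kappa\,d\beta,\ \beta\Big)\ge0
\quad\text{for every finitely supported }\beta\in\cP(\Omega).
\end{equation}
In that case, for each $\epsilon>0$ one strategy satisfies
$\psi_\omega(\theta,c)\le C_\epsilon e^{-(\kappa(\omega)-\epsilon)c}$ for all
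$\omega$ and $c>0$.
\end{theorem}

With one arm and one state, (\ref{lund}) is Lundberg's classical condition
$E[e^{-\kappa x}]\le1$.

Next let $\mu_k(\omega)$ be the mean payoff, let
$\Delta_k(\omega)=\sup_j\mu_j(\omega)-\mu_k(\omega)$, and define the
\emph{regret} $R_n=\sum_{i\le n}\Delta_{\theta_i}(\omega)$. For $\gamma>0$, put
\[
\dec(\gamma)=\sup_{Q}\ \inf_{\lambda}\ \max_{\omega}\ \sum_k\lambda_k
\Big[\Delta_k(\omega)-\frac1\gamma\KL(Q_k\|P_{k,\omega})\Big].
\]
Here $\lambda$ ranges over finitely supported distributions on arms, and
$Q=(Q_k)$ over all lists of outcome distributions for which the
Kullback--Leibler divergences are finite. This is the decision-estimation
coefficient of Foster et al.\ (2021), with unrestricted reference model $Q$ and
with $\KL(Q_k\|P_{k,\omega})$ in place of squared Hellinger distance.

\begin{theorem}\label{regret}
For every $\gamma>0$:
\end{theorem}
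\begin{description}
\item[(i)] With $\epsilon_n$ of the orders given in Theorem \ref{frontier},
\[
\dec(\gamma)\ \le\ \inf_\theta\sup_\omega\frac1{\gamma n}
\log E^\theta_\omega\big[e^{\gamma R_n}\big]\ \le\ \dec(\gamma)+\epsilon_n .
\]
\item[(ii)] If $r>\dec(\gamma)$, there are a strategy and a constant $C$ such
that, for all $\omega$ and $\delta\in(0,1)$,
\[
P^\theta_\omega\Big(R_n\le rn+\frac1\gamma\log\frac C\delta\ \text{ for all }n\Big)\ge1-\delta .
\]
If $r<\dec(\gamma)$, no strategy and constant have this property.
\end{description}

Guarantees of the form in (ii) are the ones that the coefficient was designed
to deliver. The theorem gives the best possible slope for every model
satisfying (\ref{R}), and it identifies the coefficient's tuning parameter with
DM's risk aversion.

Finally, consider a linear bandit. Vectors $\phi_1,\dots,\phi_K$ span
$\mathbb R^d$, the state space is
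$\Omega=\{\omega:\max_k|\phi_k\cdot\omega|\le1\}$, and arm $k$ pays a normal
amount with mean $\phi_k\cdot\omega$ and variance $1$. Let $q_n(\delta)$ be the
infimum of the numbers $r$ for which some strategy has
$P^\theta_\omega(R_n>r)\le\delta$ in every state.

\begin{theorem}\label{linear}
Suppose that the set $\{\phi_k\}$ is symmetric about the origin, or that it lies
in an affine hyperplane and $d\ge2$. Let $m=d$ in the first case and $m=d-1$ in
the second. If $\log(1/\delta_n)/\log n\to\infty$ and $\log(1/\delta_n)/n\to0$,
then
\[
q_n(\delta_n)=(1+o(1))\sqrt{2mn\log(1/\delta_n)} .
\]
\end{theorem}

The ordinary $K$-armed bandit is the case where the $\phi_k$ are the unit
vectors, so that $m=K-1$.

\section{Concluding Comments\label{conclude}}

Risk aversion is usually thought to make bandit problems harder. For long
horizons it can make them solvable: reward, risk and information combine into a
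single index, and the upper envelope of the indices determines the frontier
under any dependence among arms that satisfies (\ref{R}).

Three questions remain open. Theorem \ref{bayes} excludes risk aversion that
vanishes at high wealth, and also the case $\gamma_0>\gamma_1$, where the
convexity used in the proof is lost. For infinitely many states we have not
shown that the remainder in Theorem \ref{frontier}(ii) has the best order. And
we have found the regret quantile at a single confidence level only for the
models and the range of $\delta$ in Theorem \ref{linear}.

\appendix

\section{Appendix: Proofs}

Give $S$ the sum metric, and write
\[
\ell_k(z,s)=\log p_k(z|\omega)-\gamma x_k(z,\omega),\quad
L_n(s)=\sum_{i\le n}\ell_{\theta_i}(Z_i,s),\quad
T_n=\sum_{i\le n}b_{\theta_i}(Z_i).
\]
After multiplying $b_k$ and $B$ by a common constant, we have (\ref{R}) and
\begin{equation}\label{lip}
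|\ell_k(z,s)-\ell_k(z,s')|\le b_k(z)\min\{1,\dist(s,s')\},\qquad
\int e^{\ell_k(\cdot,s)+b_k/B}\,d\nu_k\le B .
\end{equation}
Let $E_0$ denote expectation when the strategy is run on outcomes drawn from
the measures $\nu_k$. Then
\begin{equation}\label{com}
e^{-nF_n(\theta,s)}=E_0\big[e^{L_n(s)}\big].
\end{equation}
Constants $C$ may change from line to line. They do not depend on $n$, the arm,
the scenario, the weighting or the strategy.

\begin{lemma}\label{basic}
\begin{description}
\item[(1)] $|I_k|\le C$, and $I_k$ is $C$-Lipschitz for the Wasserstein-1
distance on $\cP(S)$. The same holds for $H$.
\item[(2)] $|F_n|\le C$, and for $|\epsilon|\le1/B$,
\[
\Big|\frac1n\log E_0\big[e^{L_n(s)+\epsilon T_n}\big]+F_n(\theta,s)\Big|\le C|\epsilon| .
\]
\item[(3)] $|F_n(\theta,s)-F_n(\theta,s')|\le C\,\dist(s,s')$.
\end{description}
\end{lemma}

\noindent\textbf{Proof:} (1) Put $A_\alpha(z)=\int\ell_k(z,s)\,\alpha(ds)$. By
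Jensen's inequality and (\ref{lip}), $\int(1+b_k)e^{A_\alpha}d\nu_k\le C$. Fix a
state $\omega_0$. Comparison with the scenario $(\omega_0,0)$ gives
\begin{equation}\label{floor}
e^{A_\alpha}\ge e^{-b_k}p_k(\cdot|\omega_0),
\end{equation}
so $\int e^{A_\alpha}d\nu_k\ge\exp(-\int b_k\,dP_{k,\omega_0})\ge1/C$. Thus
$|I_k|\le C$. Next, $|A_\alpha-A_{\alpha'}|$ is at most $b_k$ times the
Wasserstein distance. Integrating $|e^A-e^{A'}|\le|A-A'|(e^A+e^{A'})$ shows that
$e^{-I_k}$, and hence $I_k$, is Lipschitz.

(2) Condition successively on the past. Part (1) with $\alpha=\delta_s$ gives
$|F_n|\le C$, and (\ref{lip}) gives $E_0[e^{L_n(s)+T_n/B}]\le B^n$. Hence the
convex nondecreasing function
$g(\epsilon)=n^{-1}\log E_0[e^{L_n(s)+\epsilon T_n}]$ has $g(1/B)-g(0)\le C$. For
$0\le\epsilon\le1/B$, convexity yields
$0\le g(0)-g(-\epsilon)\le g(\epsilon)-g(0)\le C\epsilon$.

(3) If $\dist(s,s')\le1/B$, use (2) and
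$|L_n(s)-L_n(s')|\le T_n\,\dist(s,s')$. Otherwise use $|F_n|\le C$. \done

The next lemma is the source of the logarithmic remainder. Its first step is
Hoffman's (1969) covering theorem for a simplex, which we prove for
completeness.

\begin{lemma}\label{cover}
Let $D$ be finite, and let closed convex sets $\mathcal C_1,\dots,\mathcal C_K$
have union $\cP(D)$. There are a finite set $\cV\subset\cP(D)$, containing all
point masses, and a function $\Psi:\cV\to[0,\infty)$ such that, for every
$\xi\in\mathbb R^D$, the set
\[
A(\xi)=\Big\{\alpha\in\cV:\ \alpha\cdot\xi-\Psi(\alpha)>
\max_{\alpha'\in\cV}[\alpha'\cdot\xi-\Psi(\alpha')]-2\Big\}
\]
is contained in a single $\mathcal C_k$.
\end{lemma}

\noindent\textbf{Proof: Step 1.} We find polytopes $\Pi_k\subset\mathcal C_k$
that cover $\cP(D)$. List the sets $\mathcal C_k$ and the facets of $\cP(D)$ as
$\mathcal E_1,\dots,\mathcal E_N$, and let
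$\sigma(\alpha)=\{i:\alpha\in\mathcal E_i\}$. For each of the finitely many
values $\sigma$ taken, choose a point $q_\sigma$ at which it is taken. Let
$\Pi_k$ be the convex hull of the chosen points that lie in $\mathcal C_k$.

Since the $\mathcal E_i$ are closed, every $\alpha$ has an open neighborhood on
which $\sigma(\cdot)\subset\sigma(\alpha)$. Take a finite subcover, with centers
$\alpha^j$, and a subordinate partition of unity $\chi_j$. Define
$T(\alpha)=\sum_j\chi_j(\alpha)q_{\sigma(\alpha^j)}$. If $\alpha\in\mathcal E_i$
and $\chi_j(\alpha)>0$, then $i\in\sigma(\alpha^j)$, so
$q_{\sigma(\alpha^j)}\in\mathcal E_i$. Thus $T$ maps each $\mathcal C_k$ into
$\Pi_k$ and each face of $\cP(D)$ into itself. Given $t\in\cP(D)$, the closed
sets $\{\alpha:T_s(\alpha)\ge t_s\}$, $s\in D$, therefore have a common point by
the Knaster--Kuratowski--Mazurkiewicz lemma, and $T=t$ there. So $T$ is onto,
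and the $\Pi_k$ cover $\cP(D)$.

\noindent\textbf{Step 2.} Choose finitely many affine functions $h_i$ such that
each nonempty $\Pi_k$ is defined within $\cP(D)$ by some of the inequalities
$h_i\ge0$. The signs of the $h_i$ cut $\cP(D)$ into finitely many closed
polytopes. Let $\cV$ be the set of their vertices. Rescale the $h_i$ so that
their nonzero values on $\cV$ have absolute value at least $2$, and set
$\Psi=\sum_i|h_i|$.

The function $G(\alpha)=\alpha\cdot\xi-\Psi(\alpha)$ is affine on each polytope,
so its maximum over $\cP(D)$ is attained in $\cV$. Suppose that
$h_i(\alpha)>0>h_i(\alpha')$ for some $\alpha,\alpha'\in A(\xi)$. At their
midpoint, $|h_i|$ is below its average at the endpoints by at least $2$, and the
other terms of $\Psi$ are convex. Hence $G$ at the midpoint is at least
$\frac12(G(\alpha)+G(\alpha'))+2>\max G$, which is impossible. So no $h_i$ takes
both signs on $A(\xi)$.

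The barycenter of $A(\xi)$ lies in some $\Pi_k$. Each $h_i$ defining $\Pi_k$ has
a nonnegative average on $A(\xi)$, and is therefore nonnegative on $A(\xi)$. Thus
$A(\xi)\subset\Pi_k\subset\mathcal C_k$. \done

\subsection{Proof of Theorem \ref{frontier}}

The characterization of attainable targets follows from (i) and (ii).

\medskip\noindent\textbf{Proof of (i):} Let $N_n=\exp\int L_n\,d\alpha$. Given the
past, the $E_0$-expectation of $N_n/N_{n-1}$ is
$e^{-I_{\theta_n}(\alpha)}\ge e^{-H(\alpha)}$. By H\"older's inequality and
(\ref{com}),
\[
e^{-nH(\alpha)}\le E_0[N_n]\le\prod_s\big(E_0[e^{L_n(s)}]\big)^{\alpha(s)}
=\exp\Big(-n\int F_n\,d\alpha\Big).
\]

\noindent\textbf{Proof of (ii):} Write $v=v(a)$ and
$Y_n(s)=L_n(s)+n(a(s)+v)$, so that
\begin{equation}\label{Y}
F_n(\theta,s)-a(s)=v-\frac1n\log E_0\big[e^{Y_n(s)}\big].
\end{equation}
By Lemma \ref{basic}(1) and the boundedness of $a$, the inequality
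$H(\alpha)\ge v+\int a\,d\alpha$ extends to countably supported $\alpha$ on $D$.

\noindent\textbf{Step 1:} We bound one stage. Fix the history before stage $n$,
and write $k=\theta_n^*$, $\eta=\eta_n$ and $y(z,s)=\ell_k(z,s)+a(s)+v$. Define
the power means
\[
M_t(z)=\Big(\int e^{t\,y(z,s)}\alpha_n(ds)\Big)^{1/t}\quad(0<t\le1),\qquad
M_0(z)=\exp\int y(z,s)\,\alpha_n(ds).
\]
The range of $y(z,\cdot)$ has length at most $r(z)=b_k(z)+2\sup|a|$. Hoeffding's
lemma gives $M_\eta\le M_0e^{\eta r^2/8}$, and $M_\eta\le M_1$ by Jensen's
inequality. Therefore
\[
M_\eta-M_0\le M_\eta\big(1-e^{-\eta r^2/8}\big)\le\tfrac18\eta\,r^2M_1 .
\]
By (\ref{lip}), $\int r^2M_1\,d\nu_k\le C$. By the choice of $k$,
\[
\int M_0\,d\nu_k=\exp\Big(-I_k(\alpha_n)+v+\int a\,d\alpha_n\Big)\le e^{\eta}.
\]
Hence $\int M_\eta\,d\nu_k\le e^{C\eta}$.

\noindent\textbf{Step 2:} Let $\Phi_0=1$ and
$\Phi_n=(\int e^{\eta_nY_n}d\rho)^{1/\eta_n}$. By (\ref{weights}), $\alpha_n$ is
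proportional to $e^{\eta_nY_{n-1}}\rho$. Since $\eta_n$ decreases in $n$ and
power means increase with their exponent,
\[
\Phi_n=\Big(\int e^{\eta_nY_{n-1}}d\rho\Big)^{1/\eta_n}M_{\eta_n}(Z_n)
\le\Phi_{n-1}M_{\eta_n}(Z_n).
\]
Step 1 gives $E_0[\Phi_n]\le\exp(C\sum_{i\le n}\eta_i)\le e^{Cn\eta_n}$. Moreover,
for every atom $s'$ of $\rho$,
\begin{equation}\label{atom}
e^{Y_n(s')}\le\rho(s')^{-1/\eta_n}\,\Phi_n .
\end{equation}

\noindent\textbf{Step 3:} Given $s\in D$ and $j\ge1$, there is $s'\in D_j$ with
$\dist(s,s')\le2^{-j}$ and $a(s')\ge a(s)-2^{-j}$. It has
$\rho(s')\ge1/(2^j|D_j|)$. By (\ref{Y}), (\ref{atom}) and Lemma \ref{basic}(3),
inequality (\ref{reach}) holds with
\[
\epsilon_n=C\eta_n+\inf_{j\ge1}\Big\{C2^{-j}+\frac{\log(2^j|D_j|)}{n\eta_n}\Big\}.
\]
This tends to zero. If $\Omega$ is finite-dimensional, then $\log|D_j|\le Cj$,
and $j=\lceil\log_2(n+1)\rceil$ gives $\epsilon_n\le C\eta_n$.

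\medskip\noindent\textbf{Proof of (iii):} The sets
$\mathcal C_k=\{\alpha\in\cP(D):I_k(\alpha)\ge v+\int a\,d\alpha\}$ are closed
and convex, and they cover $\cP(D)$ by the definition of $v$. Take $\cV$ and
$\Psi$ from Lemma \ref{cover}. The strategy is to pull, at stage $n$, the first
arm $k$ with
\[
A\big(Y_{n-1}/\log(n+1)\big)\subset\mathcal C_k .
\]
Now put $\Phi_n=\sum_{\alpha\in\cV}(n+1)^{-\Psi(\alpha)}e^{\alpha\cdot Y_n}$ and
$t_\alpha=(n+1)^{-\Psi(\alpha)}e^{\alpha\cdot Y_{n-1}}$. Given the past, the
$E_0$-expectation of $\Phi_n$ is
\[
\sum_{\alpha\in\cV}t_\alpha\exp\Big(-I_k(\alpha)+v+\int a\,d\alpha\Big).
\]
For $\alpha\in A(Y_{n-1}/\log(n+1))$, the exponential factor is at most $1$. For
every other $\alpha$, it is at most $C$, and
$t_\alpha\le(n+1)^{-2}\max_{\alpha'}t_{\alpha'}$. Also
$\sum_\alpha t_\alpha\le\Phi_{n-1}$, because $\Psi\ge0$. Thus
$E_0[\Phi_n]\le(1+Cn^{-2})E_0[\Phi_{n-1}]$, and so $E_0[\Phi_n]\le C$. Keeping
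only the term $\alpha=\delta_s$ gives
$E_0[e^{Y_n(s)}]\le C(n+1)^{\Psi(\delta_s)}$. By (\ref{Y}), this proves the first
assertion.

For the second, take the problem in Theorem \ref{special}(iii) with $K=2$ and
$\gamma=\Delta/(4\sigma^2)$, and let $a=0$ on $\Omega\times\{\gamma\}$. By the
calculation at (\ref{needle}) below, $v=\gamma\mu-\gamma^2\sigma^2/2$. Each arm has
index $v$ when its own state has weight $1$ or $\frac12$, and index
$v-\gamma\Delta$ when that weight is $0$.

Let $X_n$ and $X_n'$ be the two values of $e^{Y_n}$, and let $c=e^{\gamma\Delta}-1$.
Under any strategy $E_0[\sqrt{X_nX_n'}]=1$. In conditional expectation, each pull
leaves one of $X_n,X_n'$ unchanged and multiplies the other by $1+c$. So
$m_n=E_0[X_n+X_n']$ satisfies
\[
m_{n+1}\ge m_n+c\,E_0[\min(X_n,X_n')]\ge m_n+c/m_n ,
\]
where the last step uses the Cauchy--Schwarz inequality
$1\le E_0[\min(X_n,X_n')]\,E_0[\max(X_n,X_n')]$. Hence $m_n^2\ge2cn$, and
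(\ref{Y}) gives the claim. \done

\subsection{Proof of Theorem \ref{bayes}}

Let $f(w)=\min\{\gamma_0w,\gamma_1w\}$. Integrating $u''/u'$ gives
$\log u'(w)=-f(w)+o(|w|)$ as $|w|\to\infty$. So $u$ is bounded above, and we
normalize $\sup u=0$. Since $-u(w)=\int_w^\infty u'$, for each $\epsilon>0$
\begin{equation}\label{uf}
|\log(-u(w))+f(w)|\le\epsilon|w|+C_\epsilon\quad\text{for all }w .
\end{equation}
The quantity $e^{-f(w)}$ lies between $\frac12(e^{-\gamma_0w}+e^{-\gamma_1w})$ and
twice that amount, and $|W_n|\le T_n$. Lemma \ref{basic}(2) therefore gives
\[
-\frac1n\log E^\theta_\omega[-u(W_n)]=\min_{j=0,1}F_n(\theta,(\omega,\gamma_j))+o(1),
\]
uniformly in $\theta$ and $\omega$.

By compactness and full support, balls of any fixed radius have prior mass
bounded away from zero. Integrate over $\pi$ and use Lemma \ref{basic}(3) to get
\[
-\frac1n\log\big(-u(nU_n(\theta))\big)=\min_{s\in D}F_n(\theta,s)+o(1).
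\]
The right side is bounded and $|f(w)|\ge\gamma_0|w|$. So (\ref{uf}) shows first
that $U_n$ is bounded, and then that, uniformly in $\theta$,
\begin{equation}\label{UF}
f(U_n(\theta))=\min_{s\in D}F_n(\theta,s)+o(1).
\end{equation}

As $\alpha$ ranges over $\cP(D)$, the pair $(\gamma,\beta)$ ranges over
$[\gamma_0,\gamma_1]\times\cP(\Omega)$. By Lemma \ref{basic}(1), the minimum
defining $v$ is attained and equals the margin of the target $a=0$. Parts (i)
and (ii) now follow from Theorem \ref{frontier}, since
$f^{-1}(v)=\max\{v/\gamma_0,v/\gamma_1\}$.

In (iii), (\ref{uf}) holds with $\epsilon=0$ and every state has positive mass.
The error in (\ref{UF}) is then $O(1/n)$, and Theorem \ref{frontier}(iii)
applies. \done

\subsection{Proof of Theorem \ref{special}}

A schedule that uses the arms in proportions $\lambda$ up to stage $n$ has
$F_n=\sum_k\lambda_kI_k(\gamma,\delta_\omega)$. Together with (\ref{UF}) and
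Theorem \ref{frontier}(i), this proves (i).

\medskip\noindent\textbf{Proof of (ii):} Here
$I_k(\gamma)=\gamma\mu_k-\gamma^2\sigma_k^2/2$. Let
$\hat\gamma=2(\mu_1-\mu_2)/(\sigma_1^2-\sigma_2^2)$. Arm 1 has the larger index on
$(0,\hat\gamma)$ and arm 2 on $(\hat\gamma,\infty)$. If
$\hat\gamma\notin(\gamma_0,\gamma_1)$, one arm is best throughout
$[\gamma_0,\gamma_1]$ and (i) applies. Otherwise, by concavity,
\[
v=\min\{I_1(\gamma_0),\ I_1(\hat\gamma),\ I_2(\gamma_1)\}.
\]
The second condition in (\ref{div}) says that $I_1(\gamma_1)<I_1(\gamma_0)$ and
$I_2(\gamma_0)<I_2(\gamma_1)$. If either inequality fails, (i) applies to the
corresponding arm.

Suppose both hold. For $\lambda\in[0,1]$, let $g(\lambda)$ be the smaller of the
values of $\lambda I_1+(1-\lambda)I_2$ at $\gamma_0$ and $\gamma_1$. Strict
concavity gives $g(\lambda)<I_1(\hat\gamma)$. We have $g(\lambda)<I_1(\gamma_0)$,
by evaluating at $\gamma_0$ if $\lambda<1$ and at $\gamma_1$ if $\lambda=1$.
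Symmetrically, $g(\lambda)<I_2(\gamma_1)$. Thus $\max g<v$, and by (\ref{UF}) no
schedule is asymptotically optimal.

\medskip\noindent\textbf{Proof of (iii):} Let $\beta_k$ be the weight of the state
in which arm $k$ is best. By (\ref{gauss}),
\begin{equation}\label{needle}
I_k(\gamma,\beta)=\gamma\mu-\frac{\gamma^2\sigma^2}2-\varphi(\beta_k),\qquad
\varphi(t)=(1-t)\Big(\gamma\Delta-\frac{t\Delta^2}{2\sigma^2}\Big).
\end{equation}
Some $\beta_k$ lies in $[1/K,1]$, and $\varphi$ is convex with $\varphi(1)=0$.
Hence $\min_k\varphi(\beta_k)\le\varphi(1/K)^+$. Equality holds for uniform
$\beta$ or for a point mass. This gives $v$ and $V$. A schedule gives some arm a
share of at most $1/K$, so its limiting utility is at most
$\mu-\gamma\sigma^2/2-(1-1/K)\Delta<V$.

\medskip\noindent\textbf{Proof of (iv):} Choose each $\omega_k$ to minimize the
index of arm $k$. At the resulting state,
$v\le\max_kI_k(\gamma_0,\delta_\omega)=\max_k\min_{\omega'}I_k(\gamma_0,\delta_{\omega'})$.
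Apply (i). \done

\subsection{Proof of Theorem \ref{ruin}}

Let $Q_{k,\gamma,\beta}$ be the probability measure with $\nu_k$-density
\[
e^{I_k(\gamma,\beta)-\gamma x_k}\prod_\omega p_k(\cdot|\omega)^{\beta(\omega)} .
\]
Under it, the payoff has mean $\partial_\gamma I_k$ and variance
$-\partial^2_\gamma I_k$. By (\ref{floor}) and nondegeneracy, these variances are
bounded below by some $c_0>0$. Also $I_k(0,\beta)\ge0$, by H\"older's inequality.

\medskip\noindent\textbf{Sufficiency:} Let $a=0$ on
$D=\{(\omega,\kappa(\omega)-\epsilon):\kappa(\omega)\ge2\epsilon\}$; if $D$ is
empty, any strategy will do. Consider a finitely supported weighting on $D$ with
marginal $\beta$, and let $t=\int\kappa\,d\beta\ge2\epsilon$. By (\ref{lund}), some
arm has $I_k(t,\beta)\ge0$. Strong concavity on $[0,t]$ gives
\[
I_k(t-\epsilon,\beta)\ge\tfrac12c_0\epsilon(t-\epsilon)\ge\tfrac12c_0\epsilon^2 .
\]
So the margin is positive. By Theorem \ref{frontier}(ii), the index strategy has
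$\sum_nE_\omega[e^{-\gamma W_n}]\le C_\epsilon$ for all $(\omega,\gamma)\in D$.
Markov's inequality and a union bound give
$\psi_\omega\le C_\epsilon e^{-(\kappa(\omega)-2\epsilon)c}$ for these states.
With $C_\epsilon\ge1$, the same bound is trivial for the others. This is the last
assertion of the theorem. Letting $\epsilon\to0$ slowly as $c\to\infty$ shows
that $\kappa$ is achievable.

\medskip\noindent\textbf{Necessity:} Suppose that
$\max_kI_k(t,\beta)=-\epsilon<0$, where $t=\int\kappa\,d\beta$. Then $t>0$, and by
concavity every arm has a negative mean under $Q_{k,t,\beta}$. Let $E_Q$ refer to
outcomes drawn from these measures. By the strong law for martingales with
bounded increments, the ruin time $\tau$ of any strategy is then almost surely
finite. If payoffs are bounded by $\bar x$, then $\tau\ge c/\bar x$ and
$W_\tau\ge-c-\bar x$. H\"older's inequality on the disjoint union of the events
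$\{\tau=n\}$ gives
\begin{align*}
\prod_\omega\psi_\omega(\theta,c)^{\beta(\omega)}
&\ge\sum_nE_0\Big[1_{\{\tau=n\}}\prod_{i\le n}\prod_\omega
p_{\theta_i}(Z_i|\omega)^{\beta(\omega)}\Big]\\
&=E_Q\Big[\exp\Big(tW_\tau-\sum_{i\le\tau}I_{\theta_i}(t,\beta)\Big)\Big]
\ \ge\ e^{-t(c+\bar x)+\epsilon c/\bar x}.
\end{align*}
Achievability would make the left side at most $e^{-tc+o(c)}$, a contradiction.
\done

\subsection{Proof of Theorem \ref{regret}}

Use (\ref{R}) and $|p-p'|\le(p+p')|\log(p/p')|$ to see that the $\mu_k$, and hence
the $\Delta_k$, are uniformly bounded and uniformly Lipschitz. So (\ref{R})
holds, for any $\bar\gamma$ and with larger $b_k$ and $B$, when the payoff is
replaced by $-\Delta_k(\omega)$. Then $W_n=-R_n$. By Theorem \ref{frontier} with
$a=0$ on $\Omega\times\{\gamma\}$, part (i) follows once we show that
$-v(a)/\gamma=\dec(\gamma)$.

Let $J_k(\beta)=-\log\int\exp(\int\log p_k\,d\beta)\,d\nu_k$, and let
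$P_{k,\beta}$ have density $\exp(J_k(\beta)+\int\log p_k\,d\beta)$. If $Q_k$ has
finite divergences, then $\int b_k\,dQ_k<\infty$ by the Donsker--Varadhan
inequality and (\ref{R}). So $\KL(Q_k\|P_{k,\omega})$ is continuous in $\omega$,
and
\[
\int\KL(Q_k\|P_{k,\omega})\,\beta(d\omega)=\KL(Q_k\|P_{k,\beta})+J_k(\beta).
\]
The minimum over $Q_k$ is $J_k(\beta)$. It is attained at $P_{k,\beta}$, which has
finite divergences because it integrates $b_k$. Since $Q_k$ is chosen
separately for each arm,
\begin{align*}
-\frac{v(a)}\gamma
&=\max_\beta\inf_k\Big[\int\Delta_k\,d\beta-\frac{J_k(\beta)}\gamma\Big]\\
&=\sup_Q\max_\beta\inf_\lambda\int\sum_k\lambda_k
\Big[\Delta_k-\frac1\gamma\KL(Q_k\|P_{k,\omega})\Big]d\beta .
\end{align*}
The last expression is affine in each of $\lambda$ and $\beta$, and continuous in
$\beta$ on the compact set $\cP(\Omega)$. The minimax theorem exchanges
$\max_\beta$ and $\inf_\lambda$, giving $\dec(\gamma)$.

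For (ii), let $X_n=e^{\gamma(R_n-rn)}$. If $r>\dec(\gamma)$, the index strategy has
$C=\sup_\omega\sum_nE_\omega[X_n]<\infty$, and Markov's inequality gives the
guarantee. Conversely, the guarantee implies $P_\omega(X_n>t)\le C/t$ for all
$t>0$. Since $\log X_n\le C'n$ for a constant $C'$, integration gives
$\sup_\omega E_\omega[X_n]=O(n)$. By (i), this forces $r\ge\dec(\gamma)$. \done

\subsection{Proof of Theorem \ref{linear}}

Put $L=\log(1/\delta_n)$. In both cases $m$ is the dimension of the affine hull of
$\{\phi_k\}$.

\medskip\noindent\textbf{Step 1:} For $\beta\in\cP(\Omega)$, let
$\tau_k^2=\Var_\beta[\phi_k\cdot\omega]$. Let $\phi^*$ be the vector of the first
best arm in state $\omega$, and let $\lambda$ be the distribution of that arm under
$\beta$. The covariance matrix $\Sigma$ of $\phi^*$ has rank at most $m$, and
$\phi^*-E_\beta\phi^*$ lies in its range. By the Cauchy--Schwarz inequality in the
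seminorms of $\Sigma$ and its pseudo-inverse,
\begin{align*}
\sum_k\lambda_kE_\beta[\Delta_k]
&=E_\beta[(\phi^*-E_\beta\phi^*)\cdot(\omega-E_\beta\omega)]\\
&\le\sqrt{m\,\mathrm{tr}(\Sigma\,\mathrm{Cov}_\beta[\omega])}
\le\Big(m\sum_k\lambda_k\tau_k^2\Big)^{1/2}.
\end{align*}
The last step uses $\Sigma\preceq\sum_k\lambda_k\phi_k\phi_k^\top$. Averaging over
$k$ with weights $\lambda$, we obtain, for all $\gamma,t>0$,
\begin{equation}\label{ratio}
\min_k\Big\{\gamma E_\beta[\Delta_k]-\frac t2\tau_k^2\Big\}\le\frac{m\gamma^2}{2t}.
\end{equation}

\noindent\textbf{Step 2:} We refine the one-stage bound in the proof of Theorem
\ref{frontier}(ii). Take $\nu_k$ standard normal and $\gamma\le1$, and let
\[
y=z\,\phi_k\cdot\omega-\tfrac12(\phi_k\cdot\omega)^2+\gamma\Delta_k(\omega).
\]
As a function of $\omega$, $y$ has a range of length at most $r=2|z|+4$, and
$\Var_\beta[y]\le2(|z|+1)^2(\tau_k^2+\gamma^2)$. For $0<\eta\le1$, the number
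$X=E_\beta[e^{\eta(y-E_\beta y)}]$ satisfies $1\le X\le e^{\eta r}$ and, by
Taylor's theorem, $X-1\le\frac12\eta^2e^{\eta r}\Var_\beta[y]$. So the power means
of $e^y$ under $\beta$ satisfy
\[
\frac{M_\eta}{M_0}=X^{1/\eta}\le1+\frac{X-1}{\eta}X^{1/\eta-1}
\le1+\frac\eta2\,e^r\,\Var_\beta[y].
\]
The measure $M_0\,d\nu_k$ is $\exp(\gamma E_\beta[\Delta_k]-\tau_k^2/2)$ times a
normal law with variance $1$ and mean in $[-1,1]$. Hence, for an absolute
constant $c$,
\begin{equation}\label{refined}
\log\int M_\eta\,d\nu_k\le\gamma E_\beta[\Delta_k]
-\frac{1-2c\eta}{2}\,\tau_k^2+c\eta\gamma^2 .
\end{equation}

\noindent\textbf{Step 3:} We prove the upper bound. Let $\rho$ be uniform on a
$1/n$-net of $\Omega$ with $O(n^d)$ points, and fix a small $\eta>0$. At each stage,
take $\beta$ from (\ref{weights}) with this constant exponent, $a=0$ and payoff
$-\Delta_k$. Pull an arm that minimizes the right side of (\ref{refined}). Apply
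Step 2 of the proof of Theorem \ref{frontier}(ii) with $Y_n=L_n$, together with
(\ref{ratio}) and Lemma \ref{basic}(3). For all $\omega$, $\gamma\le1$ and $n\ge2$,
\[
\log E_\omega[e^{\gamma R_n}]\le
n\gamma^2\Big(\frac m{2(1-2c\eta)}+c\eta\Big)+\frac{C\log n}\eta .
\]
Take $\gamma=\sqrt{2L/(mn)}$, which tends to zero. Since $\log n=o(L)$, Markov's
inequality gives $q_n(\delta_n)\le(2+O(\eta)+o(1))L/\gamma$. Now
$2L/\gamma=\sqrt{2mnL}$, and $\eta$ is arbitrary.

\medskip\noindent\textbf{Step 4:} For proportions $\lambda$, write
$\bar\phi=\sum_k\lambda_k\phi_k$, $G_\lambda=\sum_k\lambda_k\phi_k\phi_k^\top$ and
$r_\lambda(\omega)=\max_k(\phi_k-\bar\phi)\cdot\omega$. We claim that some
$\omega\in\mathbb R^d$ has
\begin{equation}\label{alt}
r_\lambda(\omega)\ge1\quad\text{and}\quad\omega^\top G_\lambda\omega\le1/m .
\end{equation}
If $G_\lambda$ is singular, a nonzero null vector is orthogonal to $\bar\phi$ but
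not to all the $\phi_k$, and a suitable multiple of it works. Otherwise let
$\|\phi\|^2=\phi^\top G_\lambda^{-1}\phi$. Then $\sum_k\lambda_k\|\phi_k\|^2=d$, and
$\|\bar\phi\|\le1$ because $\bar\phi\bar\phi^\top\preceq G_\lambda$. So
$\sum_k\lambda_k\|\phi_k-\bar\phi\|^2\ge d-1$. In the symmetric case, choose $k$
with $\|\phi_k\|^2\ge d$; then $\|\pm\phi_k-\bar\phi\|^2\ge d$ for one of the signs.
In either case some arm $j$ has $\|\phi_j-\bar\phi\|^2\ge m$, and
$\omega=G_\lambda^{-1}(\phi_j-\bar\phi)/\|\phi_j-\bar\phi\|^2$ satisfies
(\ref{alt}).

\medskip\noindent\textbf{Step 5:} We prove the lower bound. Fix
$\epsilon\in(0,1)$. Enlarge the vectors in (\ref{alt}) slightly and use
compactness of the simplex. This gives $\omega^1,\dots,\omega^J$ such that every
$\lambda$ satisfies, for some $j$,
\[
r_\lambda(\omega^j)>1\quad\text{and}\quad
(\omega^j)^\top G_\lambda\,\omega^j<(1+\epsilon)/m .
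\]
Run any strategy in the state $0$, and let $\lambda$ be its realized proportions.
For some $j$, these inequalities hold on an event $A$ of probability at least
$1/J$.

Let $t=\sqrt{2m(1-\epsilon)L/((1+\epsilon)n)}$. For large $n$, the state $t\omega^j$
lies in $\Omega$, and in it $R_n>tn$ on $A$. Its log likelihood ratio against the
state $0$ is
\[
t\sum_{i\le n}(\phi_{\theta_i}\cdot\omega^j)Z_i
-\tfrac12t^2n\,(\omega^j)^\top G_\lambda\,\omega^j .
\]
In state $0$ the first term has mean zero and variance $O(L)$. By Chebyshev's
inequality it is at least $-C_\epsilon\sqrt L$ with probability at least
$1-1/(2J)$. On $A$, the second term is at least $-(1-\epsilon)L$. Therefore, for
large $n$ and every strategy,
\[
P_{t\omega^j}(R_n>tn)\ge\frac1{2J}\,e^{-(1-\epsilon)L-C_\epsilon\sqrt L}>\delta_n .
\]
So $q_n(\delta_n)\ge tn$. Let $\epsilon\to0$. \done

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

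Bardi, M. and L.C. Evans (1984). On Hopf's formulas for solutions of
Hamilton--Jacobi equations. \emph{Nonlinear Analysis} 8.

Blackwell, D. (1956). An analog of the minimax theorem for vector payoffs.
\emph{Pacific J. Math.} 6.

Cassel, A., S. Mannor and A. Zeevi (2018). A general approach to multi-armed
bandits under risk criteria. \emph{COLT}.

Cesa-Bianchi, N. and G. Lugosi (2006). \emph{Prediction, Learning, and Games}.
Cambridge.

Chang, J.Q.L. (2026). Asymptotic optimality of Thompson sampling for risk-averse
bandits with sub-Gaussian rewards. arXiv:2606.09191.

Chen, Z., L.G. Epstein and G. Zhang (2022). Approximate optimality and the
risk/reward tradeoff in a class of bandit problems. arXiv:2210.08077.

Chen, Z., L.G. Epstein and G. Zhang (2023). A central limit theorem, loss
aversion and multi-armed bandits. \emph{J. Econ. Theory} 209.

Denardo, E.V., H. Park and U.G. Rothblum (2007). Risk-sensitive and risk-neutral
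multiarmed bandits. \emph{Math. Oper. Res.} 32.

Fan, L. and P.W. Glynn (2021). The fragility of optimized bandit algorithms.
arXiv:2109.13595.

Farooq, M.U., T. Fritz, E. Haapasalo and M. Tomamichel (2023). Matrix
majorization in large samples. arXiv:2301.07353.

Feldman, D. (1962). Contributions to the ``two-armed bandit'' problem.
\emph{Ann. Math. Statist.} 33.

Foster, D.J., N. Golowich and Y. Han (2023). Tight guarantees for interactive
decision making with the decision-estimation coefficient. \emph{COLT}.

Foster, D.J., S.M. Kakade, J. Qian and A. Rakhlin (2021). The statistical
complexity of interactive decision making. arXiv:2112.13487.

Hoffman, A.J. (1969). On the covering of polyhedra by polyhedra. \emph{Proc.
Amer. Math. Soc.} 23.

James, M.R., J.S. Baras and R.J. Elliott (1994). Risk-sensitive control and
dynamic games for partially observed discrete-time nonlinear systems.
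\emph{IEEE Trans. Automat. Control} 39.

Lattimore, T. and A. Gy\"orgy (2021). Mirror descent and the information ratio.
\emph{COLT}.

Lattimore, T. and C. Szepesv\'ari (2020). \emph{Bandit Algorithms}. Cambridge.

Mu, X., L. Pomatto, P. Strack and O. Tamuz (2021). From Blackwell dominance in
large samples to R\'enyi divergences and back again. \emph{Econometrica} 89.

Panda, S. and S. Agrawal (2026). Regret tail characterization of optimal bandit
algorithms with generic rewards. arXiv:2604.14876.

Perotto, F.S., M. Bourgais, B.C. Silva and L. Vercouter (2019). Open problem:
risk of ruin in multiarmed bandits. \emph{COLT}.

Riou, C., J. Honda and M. Sugiyama (2022). The survival bandit problem.
arXiv:2206.03019.

Russo, D. and B. Van Roy (2016). An information-theoretic analysis of Thompson
sampling. \emph{J. Mach. Learn. Res.} 17.

Sani, A., A. Lazaric and R. Munos (2012). Risk-aversion in multi-armed bandits.
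\emph{NeurIPS}.

Simchi-Levi, D., Z. Zheng and F. Zhu (2023). Stochastic multi-armed bandits:
optimal trade-off among optimality, consistency, and tail risk. \emph{NeurIPS}.

Whittle, P. (1990). \emph{Risk-Sensitive Optimal Control}. Wiley.

Xu, Y. and A. Zeevi (2023). Bayesian design principles for frequentist
sequential learning. \emph{ICML}.

Zhang, T. (2022). Feel-Good Thompson sampling for contextual bandits and
reinforcement learning. \emph{SIAM J. Math. Data Sci.} 4.
\par}

\end{document}
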